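# Robust positioning versus error correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A robust positioning pattern is an array whose windows form an error-correcting code. If the windows have $n$ cells and pairwise distance at least $d$, there are at most $A_q(n,d)$ of them, where $A_q(n,d)$ is the size of an optimal code. We show that in every dimension $D\ge2$ this bound is attained up to a factor $1-o(1)$, for every fixed $q$ and $d$. In dimension one it is attained up to a factor $2^{O_q(d)}$, for all $n$ and $d$. Some loss in dimension one is unavoidable: the longest binary sequence of distance 2 has $(\frac12+o(1))A_2(n,2)$ windows. We also obtain explicit, efficiently decodable binary patterns of fixed distance whose redundancy is optimal up to an additive constant, and sequences over large alphabets that beat the Gilbert–Varshamov bound.

## 1. Introduction

Fix an alphabet $\Sigma$ of size $q\ge2$ and a window shape $n_1\times\dots\times n_D$. Put $n=\prod n_k$ and $h=\min n_k$. A *pattern of distance $d$ with $N_1\times\dots\times N_D$ positions* is an array over $\Sigma$, with side lengths $N_k+n_k-1$, whose windows have pairwise Hamming distance at least $d$. Its *redundancy* is $n-\log_q\prod N_k$. For $D=1$, let $N_q(n,d)$ be the largest possible number of positions.

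The windows form a code, so
$$N_1\cdots N_D\le A_q(n,d).\tag{1}$$
The basic question is how much of this bound is lost because the windows must overlap.

### Previous results

For $q=2$ and fixed $d$, optimal codes have redundancy $\lfloor\frac{d-1}2\rfloor\log_2n+O(1)$ [12]. The following was known for patterns.

- Kumar and Wei [11] and Wang, Hu and Shayevitz [16] proved existence bounds of Gilbert–Varshamov type.
- Berkowitz and Kopparty [1] gave explicit high-rate patterns with efficient locating algorithms.
- For $q=2$ and fixed $d$, Chee, Dao, Kiah, Ling and Wei [2] achieved redundancy $(3d+6.5)\log_2n+O(1)$ for sequences, and about $(4.21d+36.89)\log_2 n$ for two-dimensional arrays.
- Wei [17] reduced the redundancy for sequences to $(\lceil\frac{d-1}2\rceil+8)\log_2n+O(1)$, as quoted in [18]. See [3] for a later construction from constrained Gray codes.
- Hagita et al. [7] obtained almost perfect sequences for $d=3$ and special lengths, assuming a conjecture on primitive polynomials.

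To my knowledge, no unconditional construction came within a constant factor of (1) for any $d\ge3$. For the dual covering problem, a constant factor was recently achieved by Ta and Vu [14].

### New results

**Theorem 1 (arrays).** Fix $q$, $D\ge2$ and $\varepsilon>0$. Let $h$ be sufficiently large and $d\log_2n\le h^{1/150}$. If $N_1,\dots,N_D\ge2^h$ and
$$N_1\cdots N_D\le(1-\varepsilon)A_q(n,d),$$
then there is a pattern of distance $d$ with $N_1\times\dots\times N_D$ positions.

Thus (1) is asymptotically exact, although the order of magnitude of $A_q(n,d)$ is unknown for most $q$ and $d$. For example, take windows of shape $(2^s-1)\times(2^s+1)$. The Hamming and punctured Preparata codes [12] then give binary square arrays that asymptotically attain the sphere-packing bound for $d=3$ and $d=5$.

**Theorem 2 (sequences).** For fixed $q$, uniformly for $d\log_2n\le n^{1/150}$,
$$N_q(n,d)\ge(1-o(1))\,q^{1-d}A_q(n,d).$$

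**Theorem 3 (large distances).** For each prime $p$ there is a constant $K$ with the following property. If $p\mid q$, $\log_2n\le d\le n$ and $Kd\log_2^2(qn/d)\le n$, then $N_q(n,d)\ge K^{-d}A_q(n,d)$.

In the cases not covered by Theorems 2 and 3 we have $n=O_q(d)$. So there is a constant $K_q$ such that
$$K_q^{-d}A_q(n,d)\le N_q(n,d)\le A_q(n,d)\qquad\text{for all }1\le d\le n .$$
By the sphere-packing bound, the optimal redundancies of sequences and of codes are therefore asymptotically equal whenever $3\le d=o(n)$.

Theorem 3 also beats the Gilbert–Varshamov bound. Let $q$ be a large power of 4 and let $\delta=q^{-1/3}$. There are arbitrarily long codes of relative distance $\delta$ and rate approaching $1-\delta-1/(\sqrt q-1)$ [15]. They give sequences of rate $1-(1+o(1))\delta$, where $o(1)\to0$ as $q\to\infty$. The Gilbert–Varshamov rate is $1-(\frac43+o(1))\delta$.

**Theorem 4 (dimension one is different).** We have $N_2(n,2)\le(1+O(\frac{\log n}n))2^{n-2}$. Hence, by Theorem 2,
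$$N_2(n,2)=(\tfrac12+o(1))A_2(n,2).$$

For $n=5,6,7,8$, the exhaustive search in [2] gives $N_2(n,2)=10,18,35,67$.

**Theorem 5 (algorithms).** Let $C$ be a systematic code of length $n$ and distance $d$ with at most $h^{1/150}$ check symbols. Suppose that it can be encoded, and decoded from $\lfloor\frac{d-1}2\rfloor$ errors, in polynomial time. Then Theorems 1 and 2 hold with $|C|$ in place of $A_q(n,d)$, and the patterns are explicit. In deterministic time $n^{O(1)}$ one can compute any entry, and locate any window that has at most $\lfloor\frac{d-1}2\rfloor$ errors.

For fixed $d$, BCH codes thus give efficiently decodable binary patterns of redundancy $\lfloor\frac{d-1}2\rfloor\log_2n+O(1)$ in every dimension. The results are asymptotic, and I have not optimized the exponents.

### Method

As in [1, 2], our patterns consist of slowly changing tiles. Earlier constructions reserve cells for auxiliary information. We store it in error-tolerant statistics that almost every word has anyway, and we let it run through almost all its values. It then forms part of the position and costs almost nothing. Passing from one codeword to the next is expensive, but it happens rarely.

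## 2. Tools

Patterns are built from *tiles* $T(\mathbf a)\in\Sigma^{\mathcal G}$, where $\mathcal G=\prod_k\{0,\dots,n_k-1\}$. Consider the window $w$ whose first cell has coordinates $a_kn_k+i_k$, with $0\le i_k<n_k$. Its *phase* is $\mathbf i$. Reducing the coordinates of its cells modulo the $n_k$ gives the *aligned window* $\hat w\in\Sigma^{\mathcal G}$, so that $w(\mathbf g)=\hat w(\mathbf g+\mathbf i)$ cyclically. Cell $\mathbf g$ of $\hat w$ comes from the tile whose $k$-th index is $a_k+1$ if $g_k<i_k$, and $a_k$ otherwise.

In Sections 2–4 we take $\Sigma=\mathbb Z_q$, let $h\to\infty$, and allow constants to depend on $q$ and $D$. Put
$$\lambda=\lceil h^{1/150}\rceil,\qquad \ell=\lambda^7,\qquad b=\lambda^{17}.$$
Then $d\log_2n\le\lambda$, $d=o(\lambda)$ and $\ell b=o(h^{1/5})$.

### 2.1 Soft digits

Let $\Omega_m\subset\Sigma^m$ consist of the words in which $0$ occurs at least $\lambda$ more times than each other symbol. We *write the digit $a$* on a block with content in $\Omega_m$ by adding $a$ to every cell. The $q$ resulting translates of $\Omega_m$ are at mutual distance at least $\lambda$. A plurality vote recovers $a$ after fewer than $\lambda/2$ errors.

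In a word outside all these translates, two symbol counts differ by less than $\lambda$. By the Berry–Esseen theorem,
$$|\Omega_m|=(1-O(\lambda/\sqrt m))\,q^{m-1}.\tag{2}$$
In particular, $|\Omega_b|^s=(1-o(1))q^{s(b-1)}$ for $s=O(\ell)$.

### 2.2 Making a code systematic

Let $C$ be an optimal code, or the code of Theorem 5. Let $R$ be any set of $10\lambda^6$ cells.

**Lemma 6.** There are a code $C^*$ of distance at least $d$ and an integer $J=(1-o(1))|C|q^{|R|-n}$, with $J\ge q^{9\lambda^6}$, such that the following holds. Every word $z$ vanishing on $R$ agrees outside $R$ with $J$ distinct codewords $E(z,1),\dots,E(z,J)\in C^*$.

*Proof.* For the code of Theorem 5, place the check symbols inside $R$ and take $C^*=C$.

Otherwise let $\alpha=|C|/q^n$. The Gilbert bound gives $\alpha\ge(qn)^{-d}\ge q^{-2\lambda}$. Split $R$ into $10\lambda$ blocks of length $\lambda^5$. For $\kappa\in\Sigma^{10\lambda}$, let $V_\kappa\subset\Sigma^R$ consist of the words carrying the soft digits $\kappa$. These sets have a common size $s$, and $q^{10\lambda}s=(1-o(1))q^{|R|}$ by (2).

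Choose independent uniform $v_\kappa\in\Sigma^n$ and put
$$C^*=\bigcup_\kappa\{x\in C+v_\kappa: x|_R\in V_\kappa\}.$$
This code has distance at least $d$. For a fixed $z$, the number of its completions in $C^*$ is a sum of $q^{10\lambda}$ independent variables in $[0,s]$, each of mean $\alpha s$. By Chernoff's bound, it falls below $1-q^{-\lambda}$ times its mean with probability at most $\exp(-q^{6\lambda}/2)<q^{-n}$. A union bound over $z$ finishes the proof. ∎

### 2.3 Finding the phase at no cost

A set of words has a *small trellis* if it is recognized by a deterministic automaton that reads from left to right, has $n^{O(1)}$ states at each step, and is computable in polynomial time. Write $(\sigma^ix)_j=x_{j+i}$ for the cyclic shift. The next lemma replaces the markers of [1, 2, 13].

**Lemma 7.** Let $h\le m\le n$, and let $U\subset\mathbb Z_m$ with $|U|\le m^{1/5}$. There are sets $S\subseteq S^+\subseteq\Sigma^{\mathbb Z_m}$ with the following properties.

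(a) The words of $S$ vanish on $U$, and $|S|\ge(1-o(1))q^{m-|U|}/m$.

(b) The shift $i$ can be computed from any word within distance $m^{1/5}$ of $\sigma^ix$, where $x\in S^+$ is unknown.

(c) $S$ has a small trellis.

(d) Any $x\in S$ can be turned into any $x'\in S$ within $S^+$, by changing the differing symbols one at a time. The order depends only on the places and values of these symbols.

The computations in (b) and (d) take polynomial time.

*Proof.* Let $g=\lceil m^{1/10}\rceil$ and $\chi(a)=\mathbf 1_{a=0}-1/q$. Define
$$\varphi(j)=\frac1{10}\sum_{l=0}^9\cos\frac{2\pi g^lj}m,\qquad c_s(x)=\sum_j\chi(x_j)\varphi(j+s),$$
$$\operatorname{gap}(x)=\min_{s\ne0}\,(c_0(x)-c_s(x)).$$
Changing one symbol changes the gap by at most 2. Since $c_s(\sigma^ix)=c_{s-i}(x)$, every word has a shift with nonnegative gap. So at least a fraction $1/m$ of all words have nonnegative gap. We show that almost as many have a large gap.

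*Autocorrelation.* For each $s\ne0$, one of the numbers $g^ls/m$ is at distance at least $1/(2g)$ from the integers. Otherwise this distance would be multiplied by $g$ at each increase of $l$, and would reach at least $g^9/m\ge1/g$. By orthogonality,
$$\rho_s:=\sum_j\varphi(j)\varphi(j+s)=\frac m{200}\sum_l\cos\frac{2\pi g^ls}m .$$
Hence $\rho_0-\rho_s=\Omega(m^{0.8})$ for all $s\neq0$.

*Coupling.* Let $x$ be uniform and put $\epsilon=m^{-0.55}$. Form $y$ by resampling each symbol $x_j$ independently, with probability $\epsilon$, from the distribution $(1+\varphi(j)\chi(a))/q$.

Given $x$, the variable $c_s(y)$ has variance at most $m^{0.45}$ and mean $(1-\epsilon)c_s(x)+\epsilon\gamma\rho_s$, where $\gamma=(q-1)/q^2$. By Bernstein's inequality, with probability $1-o(1)$ every $c_s(y)$ is within $m^{0.23}$ of its mean. If also $\operatorname{gap}(x)\ge0$, then $\operatorname{gap}(y)\ge\Omega(m^{0.25})-2m^{0.23}$. Therefore
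$$\Pr[\operatorname{gap}(y)\ge m^{0.24}]\ge(1-o(1))/m.$$

Unconditionally, $y$ has independent symbols. Its density with respect to the uniform distribution is
$$\prod_j(1+\epsilon\varphi(j)\chi(y_j))\le e^{\epsilon c_0(y)}.$$
Since $\mathbb E\,c_0(y)\le m^{0.45}$, Hoeffding's inequality gives $c_0(y)\le m^{0.52}$ except with probability $o(1/m)$. On that event the density is at most $1+o(1)$. So at least a fraction $(1-o(1))/m$ of all words have gap at least $m^{0.24}$.

*Rounding.* The addition formula gives $\varphi(j+s)=\langle u_j,\beta_s\rangle$ for bounded vectors $u_j,\beta_s\in\mathbb R^{20}$. Round their entries to multiples of $1/m$. This changes every $c_s(x)$ by $O(1)$. The rounded gap is a concave, $O(1)$-Lipschitz function of $\Phi(x)=\sum_j\chi(x_j)u_j$.

Let $S$ consist of the words that vanish on $U$ and have rounded gap at least $m^{0.23}$. Let $S^+$ consist of all words with rounded gap at least $m^{0.22}$.

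Zeroing $U$ in a word of gap at least $m^{0.24}$ gives a word of $S$, which proves (a). In (b), $i$ is the unique $s$ that maximizes the rounded $c_s$. For (c), the partial sums of $\Phi$ take $m^{O(1)}$ values.

For (d) we use the Steinitz lemma [5]: vectors of norm at most 1 in $\mathbb R^k$ with sum zero can be ordered so that all partial sums have norm at most $k$. Its proof computes one vertex of a polytope per vector, so it runs in polynomial time. Apply it to the increments of $\Phi$ at the differing symbols, after subtracting their mean. Then $\Phi$ stays within $O(1)$ of the segment from $\Phi(x)$ to $\Phi(x')$. Concavity gives (d). ∎

### 2.4 Walks with short descriptions

Let $Y$ be a Cartesian product of sets $S$ from Lemma 7, copies of $\Omega_b$, and copies of $\Sigma$. Suppose it has at most $n$ coordinates that are not identically zero. Order $Y$ lexicographically. It has a small trellis, so ranking and unranking take polynomial time by counting completions [4].

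**Lemma 8.** Every pair $y,y'$ of equal or consecutive elements of $Y$ can be given a *type* of $O(\log n)$ digits and a walk $y=y^0,y^1,\dots,y^{2n}=y'$ such that:

- successive words differ in at most one symbol;
- the $S$-factors stay in $S^+$ and vanish on $U$, and the $\Omega_b$-factors stay in $\Omega_b$;
- $y^t-y$ is computable in polynomial time from $t$ and the type.

*Proof.* Equal pairs form one type. Otherwise the type consists of the first differing coordinate $i$, the trellis state after the common prefix, and $y_i$.

The type determines both words from coordinate $i$ onwards. The word $y$ continues with the largest completion. The word $y'$ has the next feasible symbol, followed by the smallest completion.

Change the factors one after another. In an $S$-factor use Lemma 7(d). In an $\Omega_b$-factor, first set the differing symbols to zero and then give them their new values; this works because $\Omega_b$ is closed under zeroing symbols. Pad the walk with repetitions. ∎

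## 3. Arrays: proof of Theorem 1

When $D\ge2$, a window gains a whole hyperplane of cells in one step. So a long label can enter the window all at once.

### Layout

Assume that $N_1$ is the largest $N_k$. Partition $\mathcal G$ into the following sets.

- The *axes* $\{s\mathbf e_k:1\le s<n_k\}$, for $1\le k\le D$.
- The *registers* $\Gamma_1,\dots,\Gamma_D$. Register $\Gamma_k$ consists of $\ell b$ consecutive cells, starting at $(k\ell b,\dots,k\ell b)$ and running in some direction other than $k$. It is divided into $\ell$ blocks of length $b$.
- A set $R$ of $10\lambda^6$ further cells.
- The remaining $(1-o(1))n$ cells, divided into sets $F_1,\dots,F_D$ whose sizes are chosen below.

The $k$-th coordinate is constant on $\Gamma_k$.

Let $S_k$ be given by Lemma 7 with $m=n_k$ and $U=\{0\}$. Put
$$Y_1=S_1\times\dots\times S_D\times\Omega_b^{D\ell}\times\Sigma^{F_1},\qquad Y_k=\Sigma^{F_k}\quad(k\ge2).$$

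For $x\in\Sigma^{\mathcal G}$, let $\pi_k(x)\in\Sigma^{n_k}$ list the sums of $x$ over the hyperplanes $g_k=s$. Let $y=(y_1,\dots,y_D)$, where each $y_k$ lies in $Y_k$ or on one of its walks. Let $\xi_1,\dots,\xi_D$ be the first $D$ factors of $y_1$. Define $Z(y)\in\Sigma^{\mathcal G}$ as follows:

- it is zero on $R$;
- it carries the other factors of $y$ on the registers and on the $F_k$;
- its axis cells are chosen so that $\pi_k(Z(y))_s=(\xi_k)_s$ for all $k$ and all $s\ne0$.

The last step is possible because each hyperplane $g_k=s\ne0$ contains exactly one axis cell. The map $Z$ is additive and injective. Changing one symbol of $y$ changes at most $D+1$ cells.

Choose integers $J_k$ with $\prod J_k\le J$. By mixed-radix notation, regard each tuple $(j_1,\dots,j_D)$ with $1\le j_k\le J_k$ as an element $j$ of $\{1,\dots,J\}$.

### Slabs and tiles

A label in $\Sigma^\ell$ is *regular* if its first $\lambda$ digits are not all zero. There are $M=q^\ell-q^{\ell-\lambda}$ regular labels.

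The $k$-th tile index runs through a list of *slabs*, each of which has *data*. To form the list, order the pairs $(u,j)\in Y_k\times\{1,\dots,J_k\}$ lexicographically.

- Each pair gives $M$ consecutive *regular slabs* with that pair as data, one for each regular label.
- Between consecutive pairs $(u,j)$ and $(u',j')$, insert $2n+1$ *special slabs*, numbered $t=0,\dots,2n$. Their data are $(u^t,j)$ for $t<2n$ and $(u',j')$ for $t=2n$, where $u^t$ is the walk of Lemma 8.

A regular slab has the same data as its neighbours, and is determined by its data and label. A special slab is determined by its data, its number $t$, and the type of its walk.

A tuple $\mathbf a$ of slabs gives combined data $y(\mathbf a)$ and $j(\mathbf a)$. The tile $T(\mathbf a)$ is the codeword $E(Z(y(\mathbf a)),j(\mathbf a))$, with a label written in soft digits on each register. If $a_k$ is regular, $\Gamma_k$ carries the label of $a_k$.

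To define the other labels, let $\psi(x)$ list the symbols of $x$ outside $R$ and the registers, together with the differences of consecutive symbols within each register block. Writing labels does not change $\psi$. Moreover $\psi(Z(y))$ determines $y$, because at most one translate of a block by a constant lies in $\Omega_b$.

Put $d'=2d+2D(D+1)+D$. Embed $\Sigma$ as a subset of a prime field of size between $n$ and $2n$. The *hash* of $y$ is the syndrome of $\psi(Z(y))$ for a Reed–Solomon code of distance $2d'+1$. It has $O(\lambda)$ digits. Given the hash, one can recover $y$ in polynomial time from any word within distance $d'$ of $\psi(Z(y))$.

If $a_k$ is special, $\Gamma_k$ carries the label $0^\lambda\mu\mu0\cdots0$. The message $\mu$ has a fixed length $O(\lambda^6)=o(\ell)$. It contains the hash of $y(\mathbf a)$, the index $j(\mathbf a)$, and the number and type of the slab $a_k$.

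### Locating a window

In an aligned window, the cells of $\Gamma_k$ come from at most two tiles, which meet at a single cut. These tiles have the same $k$-th slab, which we call $a_k^*$. The phase and the slabs $a_k^*$ determine the position.

The words $y_k$ of neighbouring slabs differ in at most one symbol. Hence, for every tile $\mathbf a$ that meets the window,
$$\hat w=Z(y(\mathbf a))+\text{labels}+\text{a vector of weight at most }D(D+1)\quad\text{outside }R.\tag{3}$$
The label term is supported on the registers. It is constant on each block, apart from at most one jump per register.

Suppose we receive a window with fewer than $d$ errors.

**Step 1.** We have $\pi_k(w)=\sigma^{i_k}\pi_k(\hat w)$. By (3), $\pi_k(\hat w)$ is within distance $O(\ell b)$ of $S_k^+$. Lemma 7(b) gives the phase, and we align the window.

**Step 2.** The first $\lambda$ digits on $\Gamma_k$ depend only on $a_k^*$. If $a_k^*$ is regular, so does its whole label. By (3), plurality votes read these digits correctly. We thus learn which $a_k^*$ are regular, and their labels.

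**Step 3, if some $a_k^*$ is special.** Do the following for each such $k$. The phase tells us where $\Gamma_k$ is cut. At least one copy of the message lies within a single tile $\mathbf a$, and we read that copy. By (3), $\psi$ of the received aligned word is within distance $d'$ of $\psi(Z(y(\mathbf a)))$. So we recover $y(\mathbf a)$ and $j(\mathbf a)$, and then $a_k^*=a_k$.

If $a_l^*$ is regular, it is equal or adjacent to $a_l$, so it has the same data. With its label, this determines $a_l^*$.

**Step 3, if all $a_k^*$ are regular.** All tiles meeting the window have the same data. Subtracting the labels from $\hat w$ therefore leaves exactly a codeword of $C^*$. That codeword and the labels determine all the $a_k^*$.

Now let two windows be at distance less than $d$, and regard one as a corrupted copy of the other. Steps 1 and 2 give the same answers for both. In the special case, Step 3 shows that their positions are equal. In the regular case their codewords are at distance less than $d$, so the codewords and the positions are equal. Thus the pattern has distance at least $d$.

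### Counting

Direction $k$ has at least $P_k=n_kM|Y_k|J_k$ positions. For $k\ge2$, let $B_k=N_k/(n_kM)\ge2^{h/2}$ and choose
$$|F_k|=\lfloor\log_qB_k\rfloor-\lambda,\qquad J_k=\lceil B_kq^{-|F_k|}\rceil .$$
Then $N_k\le P_k\le(1+q^{-\lambda})N_k$ and $J_k\le q^{\lambda+1}$. These sets fit, because $N_1$ is largest and so $\sum_{k\ge2}|F_k|\le(1-1/D)n$.

Let $F_1$ be the remaining cells and put $J_1=\lfloor J/\prod_{k\ge2}J_k\rfloor$. Then $\prod J_k=(1-o(1))J$. By (2) and Lemmas 6 and 7,
$$\prod_kP_k\ge(1-o(1))\;n\,q^{D\ell}\cdot\frac{q^{n-|R|-D\ell}}n\cdot|C|q^{|R|-n}=(1-o(1))|C|.$$
Since $\prod N_k\le(1-\varepsilon)|C|$, we get $P_1\ge N_1$. Cropping the array proves Theorem 1. ∎

For the code of Theorem 5, every operation above takes polynomial time. The regular case of Step 3 calls the decoder of $C$ once. This proves Theorem 5 for arrays.

## 4. Sequences: proof of Theorem 2

Labels now enter the window one cell at a time. We arrange that the change in each digit can be deduced from the other digits.

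### Construction

The last $d$ cells of a tile form the *flag*. We write a digit $f$ on it by repeating $f$ in every cell. Before the flag, place a set $R$ of $10\lambda^6$ cells and $\ell+1$ disjoint intervals of length $b$. From left to right, the intervals carry soft digits $\kappa_1,\dots,\kappa_\ell,e$. We read $\kappa$ as an integer in base $q$, most significant digit first. The triple $(\kappa,e,f)$ is the *control*.

Let $U$ consist of all these cells, and take $S$ from Lemma 7 with $m=n$. Regard $Y=S\times\Omega_b^{\ell+1}$ as a set of words of length $n$ that vanish on $R$ and on the flag. List the *base words* $E(y,j)$ in lexicographic order of $(y,j)$. Their number is at least
$$(1-o(1))\,|C|\,q^{-d-\ell-1}/n.\tag{4}$$

For consecutive base words $x,x'$, Lemma 8 gives a walk $x=x^0,\dots,x^{2n}=x'$, in which we change the contents of $R$ at the last step. Encode its type, together with $(x'-x)|_R$, as an integer $0\le\eta<q^{11\lambda^6}$. Then $\eta$ and $t$ determine $x^t-x$.

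Put $M=q^\ell-q^{\ell-\lambda}$. Thus $\kappa\ge M$ exactly when $\kappa_1=\dots=\kappa_\lambda=q-1$. Give each $\eta$ the *slot* $[k_\eta,k_\eta+2n+1]$, where $k_\eta=M+1+(2n+2)\eta$. The slots are disjoint and lie in $[M+1,q^\ell-2]$.

For each consecutive pair $x,x'$ in turn, output the following tiles. Each tile is its data word with the control written on it. The *anchor* is used only in the analysis.

| Controls, in increasing order | Data | Anchor |
|---|---|---|
| all $(\kappa,e,f)$ with $\kappa<M$ | $x$ | $x$ |
| $(\kappa,0,0)$ for $M\le\kappa<k_\eta$ | $x$ | $x$ |
| $(k_\eta+t,0,1)$ for $0\le t\le2n$ | $x^t$ | $x$ |
| $(\kappa,1,0)$ for $k_\eta+2n+1\le\kappa\le q^\ell-2$ | $x'$ | $x'$ |
| $(q^\ell-1,q-1,q-1)$ | $x'$ | $x'$ |

Each pair contributes at least $q^2M$ tiles. By (4), the sequence has at least $(1-o(1))q^{1-d}|C|$ windows.

### Three properties

**(P1)** *The anchor and control determine the index of a tile. If $\kappa\ge M$, then $f$ is not needed.*

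Indeed, the anchor is $x'$ exactly when $\kappa\ge M$ and $e\ne0$, so we can identify the pair. Within a pair, no control repeats, and no value $\kappa\ge M$ repeats.

**(P2)** *The data of a tile, and the data of the next tile, differ from the first tile's anchor by vectors determined by the first tile's control.*

Outside the third row both vectors are zero. In the third row, $\kappa$ determines $\eta$ and $t$.

**(P3)** *Let $(\kappa,e,f)$ and $(\kappa',e',f')$ be successive controls. The increment of each soft digit is determined by the new digits to its left and the old digits to its right, including $f$. The increment of $f$ is determined by $\kappa'$, unless $\kappa'$ is an endpoint of a slot.*

To prove this, distinguish two kinds of step. If $\kappa'\le M$, the step adds 1 to the $(\ell+2)$-digit number $\kappa ef$, modulo $q^{\ell+2}$. Otherwise $\kappa\ge M$, $\kappa'=\kappa+1$ and $(e,f)\ne(q-1,q-1)$.

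In both kinds, $\kappa_s$ is incremented exactly when $\kappa_{s+1}=\dots=\kappa_\ell=q-1$ and at least one of the following holds:

1. $e=f=q-1$;
2. $s>\lambda$ and $\kappa'_1=\dots=\kappa'_\lambda=q-1$.

For the first kind, condition 2 forces $\kappa'=M$, and then condition 1 holds too. For the second kind, condition 1 fails, the first $\lambda$ digits do not change, and condition 2 holds for all $s>\lambda$.

The remaining increments can be read from the table.

- If $\kappa'\le M$, then $e'-e=\mathbf 1_{f=q-1}$ and $f'-f=1$.
- If $\kappa'=q^\ell-1$, then $e'-e=q-2$ and $f'-f=q-1$.
- Otherwise $e'-e=1$ if $f=1$ and $\kappa'$ ends a slot, and $e'=e$ if not. Also $f'=f$ unless $\kappa'$ is an endpoint of a slot.

This proves (P3).

### Locating a window

Every aligned window is within distance $|U|+1$ of $S^+$. So Lemma 7(b) gives the phase $i$, even after $d$ errors. The cells before $i$ come from the new tile, and the others from the old tile. Apart from the written digits, each soft block lies in $\Omega_b$, because successive data words differ in at most one cell outside $R$.

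**Case 1: $i\le n-d$.** The flag shows the old $f$. Read all soft blocks that are not cut. If a block is cut, (P3) gives its increment. Subtract this from the new part of the block and read the old digit.

Applying (P3) leftwards and then rightwards gives the old control and all the new soft digits. By (P2), $\hat w$ is the old anchor plus a known vector. By (P1), that anchor determines the position.

**Case 2: $i>n-d$.** Everything outside the flag comes from the new tile, so we can read $\kappa'$ and $e'$.

If $\kappa'$ is not an endpoint of a slot, add the known increment of $f$ to the old part of the flag. This produces the new tile, and we apply Case 1 with $i=0$.

If $\kappa'$ is an endpoint, the data of the new tile equal its anchor. Setting the flag to zero produces that anchor, and (P1) gives the position.

Now take two windows at distance less than $d$. They have the same phase. Whenever the procedure reads a flag, both flags are constant words of length $d$, so they agree. All plurality votes agree as well. Hence the same operations are applied to both windows, and none of them increases the distance. The resulting anchors lie in $C^*$, so they are equal, and so are the positions. This proves Theorem 2. ∎

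With at most $\lfloor\frac{d-1}2\rfloor$ errors, read the flag by majority and recover the anchor with the decoder of $C$. This completes the proof of Theorem 5. ∎

## 5. Large distances: proof of Theorem 3

Identify $\Sigma$ with the group $\mathbb F_p\times\mathbb Z_{q/p}$. Call the $\mathbb F_p$-component of a word its *shadow*, and write $|\cdot|$ for Hamming weight. Implied constants depend only on $p$, and $K$ is large. Polynomial factors in $n$ are $e^{O(d)}$.

Put $m=\lceil\sqrt{nd}\rceil$. Then $d\le m/\sqrt K$ and $m\le2n/\sqrt K$. The number of vectors in $\Sigma^n$ of weight at most $6d$ is at most
$$(qn/d)^{6d}\le2^{6m/\sqrt K}.\tag{5}$$
A set of words is *connected* if it is connected under single-symbol changes.

**A set for the phase.** For $z\in\mathbb F_p^n$ let
$$S_z=\{x\in\mathbb F_p^n:|\sigma^sx-z|\ge|x-z|+10m\text{ for all }s\ne0\}.$$
Take $x,z$ independent and uniform. The event $|x-z|\le(1-1/p)n-20m$ has probability at least $e^{-O(m^2/n)}/(n+1)=e^{-O(d)}$.

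Given $x-z$, each $|\sigma^sx-z|$ with $s\neq0$ is a 2-Lipschitz function of the uniform word $z$, with mean $(1-1/p)n$. By McDiarmid's inequality, it falls $10m$ below its mean with probability at most $e^{-50d}\le1/(2n)$. So we can fix $z$ for which $S_z$ has density $e^{-O(d)}$.

The set $S_z$ is closed under replacing a symbol by the corresponding symbol of $z$, so it is connected. For $x,x'\in S_z$ and $s\ne0$ we have
$$|\sigma^sx-x'|\ge10m.\tag{6}$$
To see this, assume by symmetry that $|x-z|\ge|x'-z|$ and use the triangle inequality.

**A counter.** Let $\theta$ be the fraction of words in $\mathbb F_p^m$ of weight at most $m/4+20d$. Then $\theta\le e^{-m/32}$. Take the largest $k$ with $(m+1)p^k\theta\le\frac12$, and put $M=p^k-1\ge e^{\Omega(m)}$.

Let $\alpha$ generate $\mathbb F_{p^k}^*$, and let $\Lambda:\mathbb F_{p^k}\to\mathbb F_p^m$ be a uniformly random linear map. For $0\le i\le m$, let $\Lambda_i(\beta)$ consist of the first $i$ symbols of $\Lambda(\alpha\beta)$ and the last $m-i$ symbols of $\Lambda(\beta)$. It is linear in $\beta$, and uniformly distributed for each $\beta\ne0$. Put
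$$B=\{u\in\mathbb F_p^m:|u+\Lambda_i(\beta)|\ge|u|+20d\text{ for all }i\text{ and all }\beta\ne0\}.$$

Each word of weight at most $m/4$ lies in $B$ with probability at least $\frac12$. Enlarging a Hamming ball from radius $m/4$ to $m/4+20d$ multiplies its size by $e^{O(d)}$. So we can fix $\Lambda$ for which $B$ has density at least $e^{-O(d)}\theta\ge e^{-O(d)}/M$.

The set $B$ is closed under zeroing symbols, so it is connected. As in (6), for each $i$,
$$\text{the sets }B+\Lambda_i(\beta),\ \beta\in\mathbb F_{p^k},\text{ are at mutual distance at least }20d.\tag{7}$$

**Base words.** The first $m$ cells form the register, and the last $d$ form the flag. Let $X_0$ consist of the words whose shadow lies in $B$ on the register, is zero on the flag, and agrees elsewhere with some word of $S_z$. This set is connected and has density at least $e^{-O(d)}/M$.

Let $X$ be a largest code of distance at least $d$ inside $X_0$. Averaging over translates of an optimal code gives
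$$|X|\ge e^{-O(d)}A_q(n,d)/M .$$
Every point of $X_0$ is within distance $d-1$ of $X$. So joining the words of $X$ at distance less than $2d$ gives a connected graph. The cube of a connected graph has a Hamiltonian path [10]. We can therefore list $X$ as $x_1,\dots,x_{|X|}$ so that each $\Delta_j=x_{j+1}-x_j$ has weight at most $6d$. Put $\Delta_{|X|}=0$.

**The sequence.** By (5), we can assign distinct even integers $r(\Delta)\in[0,M/4)$ to the vectors $\Delta$ of weight at most $6d$. Put $t_0=0$ and $t_j=\lfloor jM/2\rfloor+r(\Delta_j)$ for $j\ge1$. Then $0<t_j-t_{j-1}<M$. For $j\ge1$, the residue of $t_j$ modulo $M$ determines $\Delta_j$, and no two of these residues differ by 1.

For $t_{j-1}<t\le t_j$, the tile $T_t$ is $x_j$ with $\Lambda(\alpha^t)$ added to the shadow of its register. If $t\in\{t_l,t_l+1\}$ for some $l\ge1$, we also set the shadow of its flag to $1^d$. There are at least $\lfloor|X|M/2\rfloor\ge e^{-O(d)}A_q(n,d)$ tiles.

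Take two windows at distance less than $d$, starting in tiles $T_t$ and $T_{t'}$. Their aligned shadows are within $m+7d\le2m$ of $S_z$. By (6), they have the same phase $i$. Their register shadows are within $6d$ of $B+\Lambda_{\min(i,m)}(\alpha^t)$ and $B+\Lambda_{\min(i,m)}(\alpha^{t'})$ respectively. By (7), $t\equiv t'\pmod M$.

Suppose that one of them, say $t$, equals some $t_j$. Then the first flag shadow is $1^d$, so the second is nonzero. Hence $|t'-t_l|\le1$ for some $l\ge1$. The properties of the residues give $t'=t_l$ and $\Delta_l=\Delta_j$. The aligned windows then differ by exactly $x_j-x_l$, so $j=l$.

Otherwise each window involves only one base word. Subtracting the common register term and zeroing the flag shadows shows that these base words are equal. Then $|t-t'|<M$, so again $t=t'$. ∎

## 6. The obstruction in dimension one: proof of Theorem 4

We show that a binary code of distance 2 with substantially more than $2^{n-2}$ words contains large rigid subsets. The windows of a single sequence cannot contain such subsets.

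Let $G_i$ be the graph on $\mathbb F_2^n$ that joins $x$ to $x+\mathbf e_i+\mathbf e_j$ for each $j\ne i$. Call $X\subseteq\mathbb F_2^n$ *rigid* if the induced graph $G_i[X]$ is connected for every $i$.

### 6.1 A nullity function

We use a weighted form of Huang's signed cube matrix [9], in its Clifford algebra formulation (see, for example, [6]). Let $\delta_x$ denote the standard basis vectors of $\mathbb C^{\mathbb F_2^n}$, and define
$$\gamma_j\delta_x=(-1)^{x_1+\dots+x_{j-1}}\delta_{x+\mathbf e_j}.$$
The $\gamma_j$ are anticommuting Hermitian involutions.

Let $\mathcal Q=\{a\in\mathbb C^n:\sum a_j^2=0\}$. For $a\in\mathcal Q$, let $\nu_a(X)$ be the dimension of the space of vectors in $\ker\sum a_j\gamma_j$ that are supported on $X$. Put $\nu(X)=\min_{a\in\mathcal Q}\nu_a(X)$. Call $a$ *generic* if $\nu_a(X)=\nu(X)$ for all $X$. Say that $a\in\mathcal Q$ has *kind $i$* if $a_i=\sqrt{-1}$ and its other coordinates are real.

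*Generic points of every kind exist.* For each $X$, take the columns of $\sum a_j\gamma_j$ indexed by $X$, and choose a largest minor that does not vanish identically on $\mathcal Q$. The product $P$ of these minors is homogeneous. It is not divisible by $\sum a_j^2$, which is irreducible for $n\ge3$. Every point of $\mathcal Q$ where $P\ne0$ is generic.

Modulo $\sum a_j^2$, write $P=P_0(a')+a_iP_1(a')$, where $a'$ omits $a_i$. The polynomials $P_0$ and $P_1$ are not both zero. So $P$ is nonzero at some point with $a'$ real and nonzero and $a_i=\pm\sqrt{-1}\,\|a'\|$. Rescaling by a real number gives a generic point of kind $i$.

For $a$ of kind $i$, put
$$H=\sqrt{-1}\,\gamma_i\sum_{j\ne i}a_j\gamma_j .$$
Anticommutation shows that $H$ is a Hermitian involution, and hence unitary. Its nonzero entries lie on edges of $G_i$. The kernel of $\sum a_j\gamma_j$ is $\{v:Hv=v\}$.

*Splitting.* Suppose $Hv=v$, and let $v'$ be the restriction of $v$ to one component of $G_i[\operatorname{supp}v]$. Then $Hv'$ agrees with $v'$ on that component. Since $\|Hv'\|=\|v'\|$, it follows that $Hv'=v'$.

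**Lemma 9.**

(a) Every minimal set $X$ with $\nu(X)>0$ is rigid.

(b) If $W$ has minimum distance at least 2, then $\nu(W)\ge|W|-2^{n-2}$.

(c) For every nonempty $X$, we have $\nu(X)\le|X|\log_2|X|/(n-1)$.

*Proof.* (a) For each $i$, apply splitting at a generic point of kind $i$.

(b) Use a generic point of kind $n$. Let $W_0$ and $W_1$ be the words of $W$ of even and odd weight. By the distance condition, $W_0$ and $W_1+\mathbf e_n$ are disjoint, and no edge of $G_n$ joins them. Their union $W'$ consists of $|W|$ words of even weight.

On the span of the even-weight words, $H$ is an involution of trace zero. Its fixed space there has codimension $2^{n-2}$, so $\nu(W')\ge|W|-2^{n-2}$. Translation by $\mathbf e_n$ commutes with every $\gamma_j$. Together with splitting, this gives
$$\nu(W')=\nu(W_0)+\nu(W_1+\mathbf e_n)=\nu(W_0)+\nu(W_1)\le\nu(W).$$

(c) Take $a$ of kind $n$ with $a_j=(n-1)^{-1/2}$ for $j<n$. The principal submatrix $H_X$ is Hermitian and has eigenvalue 1 with multiplicity at least $\nu_a(X)\ge\nu(X)$. Hence
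$$\nu(X)\le\operatorname{tr}H_X^2=\frac{2\,|E(G_n[X])|}{n-1}.$$
The graph $G_n$ is a disjoint union of two hypercubes. By the edge-isoperimetric inequality [8], $X$ spans at most $\frac12|X|\log_2|X|$ edges. ∎

### 6.2 Rigid sets of windows

Let $s_0s_1\cdots$ be a binary sequence whose windows $w_0,\dots,w_{N-1}$ have pairwise distance at least 2. Working in $\mathbb F_2$, put $y_t=s_t+s_{t+n}$. Then $w_{t+1}=\sigma w_t+y_t\mathbf e_n$.

*Suppose $\{w_t:t\in I\}$ is rigid and $N-1\notin I$. Then $y_t$ is constant on $I$, and $\{w_{t+1}:t\in I\}$ is rigid.*

Indeed, let $w_t$ and $w_{t'}$ be adjacent in $G_1$. Their successors differ in exactly one of the first $n-1$ coordinates, so they must also differ in the last. Thus $s_t\ne s_{t'}$ and $s_{t+n}\ne s_{t'+n}$, which gives $y_t=y_{t'}$. By connectivity, $y_t$ is constant on $I$. So the whole set moves by one cyclic shift and one translation, which preserves rigidity.

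Put $L=\lceil N/n\rceil$ and $W=\{w_t:t<N-L\}$. Partition $W$ into classes according to the string $y_t\cdots y_{t+L-1}$. By iterating the statement above, every rigid subset of $W$ lies in one class. The kernel of a matrix is spanned by its vectors of minimal support. So Lemma 9(a) gives
$$\nu(W)\le\sum_{\text{classes }X}\nu(X).\tag{8}$$

*Each class has at most $2n^2+1$ elements.* Suppose that $w_t$ and $w_{t+r}$ lie in the same class, with $0<2nr\le L$. Put $z_u=s_u+s_{u+r}$. For $t\le u<t+L$ we have
$$z_u+z_{u+n}=y_u+y_{u+r}=0.$$
So $z$ has period $n$ on $[t,t+L+n)$. For $t\le u<t+n$ it follows that
$$s_u+s_{u+2nr}=\sum_{j=0}^{n-1}\bigl(z_{u+jr}+z_{u+jr+nr}\bigr)=0.$$
Hence $w_t=w_{t+2nr}$, a contradiction. The indices in a class are therefore more than $L/(2n)\ge N/(2n^2)$ apart, which proves the claim.

Combining (8) with Lemma 9(b) and (c), we obtain
$$N-\lceil N/n\rceil-2^{n-2}\le\nu(W)\le N\,\frac{\log_2(2n^2+1)}{n-1}.$$
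This proves Theorem 4. ∎

## 7. Open problems

Two questions remain. For fixed $d\ge3$, Theorem 2 places $N_2(n,d)/A_2(n,d)$ between $2^{1-d}-o(1)$ and 1, and I do not know its limit. At fixed relative distance $\delta$, Theorem 3 loses $O(\delta)$ in rate, and I do not know whether any loss is necessary.
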